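\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\f}{\mathfrak f}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}

\title[Lie superalgebras with Cartan-free modules]
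{Simple Lie Superalgebras with Cartan-Free Modules of Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which infinite-dimensional simple Lie superalgebras,
graded over \(\Z\) by an element \(L_0\), have a nontrivial module
finitely generated over \(\C[L_0]\). Central extensions are allowed.
Such an algebra either embeds in a contact superconformal algebra
\(K(N)\), or is obtained by taking commutators in an associative
superalgebra Morita equivalent to a generalized Weyl superalgebra.
In the second case we also classify the simple modules. No locality,
finite generation or Virasoro subalgebra is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Cartan-free modules lie at the opposite extreme from weight modules,
and those of finite rank exist only for rather special Lie
superalgebras. They have been studied one algebra at a time, and in the
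known examples they come from the Weyl algebra. This leaves a more
basic question open: which algebras have such modules at all? We answer
it for infinite-dimensional simple Lie superalgebras graded by one of
their own elements.

The ground field is \(\C\). Subalgebras, ideals and modules are
\(\Z_2\)-graded, and homomorphisms preserve parity. Associative
algebras need not have an identity. We consider a Lie superalgebra
\[
 \g=\bigoplus_{n\in\Z}\g_n\ne\g_0,\qquad
 \g_n=\{y\in\g:[L_0,y]=ny\},
\]
where \(L_0\in\g\) is even, and we write \(\z\) for its center.
Half-integer gradings are included by rescaling \(L_0\). We call \(\g\)
\emph{quasi-simple} if \([\g,\g]=\g\) and \(\g/\z\) is simple and
infinite dimensional. The spaces \(\g_n\) may be infinite dimensional.
As in \cite{CLZ}, a module is \emph{finite Cartan-free} if it is free
of finite rank over \(\C[L_0]\).

Nilsson \cite{Nilsson} showed that a finite-dimensional simple Lie
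algebra has Cartan-free modules of finite rank only in types \(A\) and
\(C\); see also Mendon\c ca \cite{Mendonca}. Existence in rank one was
settled for Kac--Moody algebras by Cai--Tan--Zhao \cite{CTZ} and for
basic Lie superalgebras by Cai--Zhao \cite{CZ}.
Guo--Liu--L\"u--Zhao \cite{GLLZ} classified the simple modules of all
finite ranks over the Witt algebras. For the super-Virasoro algebras
this was done by Chen--Luo--Zhao \cite{CLZ}, after the smallest rank
had been treated by Yang--Yao--Xia \cite{YYX}. A parallel existence
problem was posed by Kac \cite[Section~6.3]{KacLocality}, who asked for
the simple conformal algebras with a finite module.
Boyallian--Kac--Liberati \cite[Conjecture~6.20]{BKL} predicted that the
infinite irreducible subalgebras of \(gc_N\) are of linear, orthogonal
or symplectic type. De Sole--Kac \cite{DK} confirmed this for
subalgebras normalized by a Virasoro element, and Kolesnikov
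\cite{Kolesnikov} solved the associative problem. Those works rely on
locality, which is not available here.

Let \(\D=\C\langle t^{\pm1},D\rangle/(Dt-tD-t)\). For \(N\geq0\), the
contact superconformal algebra \(K(N)\) consists of the derivations of
\(\C[t^{\pm1}]\otimes\Lambda(\xi_1,\dots,\xi_N)\) that multiply the
form \(dt/t+\sum_i\xi_i\,d\xi_i\) by a function. It is graded by
\(D=t\partial_t\), with components of dimension \(2^N\). Thus \(K(0)\)
is the Witt algebra and \(K(1)\) is the Ramond algebra. A
\emph{superinvolution} of an associative superalgebra \(A\) is an even
linear map with \(a^{**}=a\) and \((ab)^*=(-1)^{|a||b|}b^*a^*\). We
then put \(A^-=\{a:a^*=-a\}\). Our main result is the following.

\begin{theorem}\label{thm:main}
A quasi-simple Lie superalgebra \(\g\) has a nontrivial module finitely
generated over \(\C[L_0]\) if and only if there is a homomorphism with
central kernel, sending \(L_0\) to \(D\), of one of the following kinds.
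\begin{enumerate}
\item A homomorphism \(\g\to K(N)\) for some \(N\geq0\).
\item A surjection \(\g\to[A,A]\) or \(\g\to[A^-,A^-]\). Here \(A\) is
a simple associative subalgebra of some \(M_{r_0|r_1}(\D)\) containing
\(D\), equipped with a superinvolution in the second case, and \(A\) is
Morita equivalent to one of the generalized Weyl superalgebras of
Definition~\ref{def:GWA}.
\end{enumerate}
Suppose that \(\g\) has a finite Cartan-free module of rank \(r\geq1\).
If all components of \(\g/\z\) are finite dimensional, then
\textup{(i)} holds with \(2^N\leq4r^4\). Otherwise \textup{(ii)} holds.
\end{theorem}

In the second case, the algebra \(A\) accounts for all the simple
modules.

\begin{theorem}\label{thm:modules}
Let \(\g\) be quasi-simple, with some component of \(\g/\z\) infinite
dimensional. Let \(A\) be the associative algebra generated by \(\g\)
in any one nontrivial simple finite Cartan-free module. Then \(A\) is
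as in Theorem~\ref{thm:main}\textup{(ii)}. The nontrivial simple finite
Cartan-free \(\g\)-modules are exactly the nontrivial simple modules
over \(A\) or \(A^{\mathrm{op}}\) that are finitely generated over
\(\C[D]\). In the latter case \(y\in\g\) acts through
\(-y\in A^{\mathrm{op}}\).
\end{theorem}

In the first case, the existence of a single module forces the algebra
to be superconformal.

\begin{corollary}\label{cor:superconformal}
Let \(\g\) be quasi-simple with finite-dimensional components, and
suppose that it has a finite Cartan-free module of rank \(r\geq1\).
Then \(\dim(\g/\z)_n\leq4r^4\) for all \(n\). If \(\g/\z\) contains a
Witt algebra whose degree element is a multiple of \(L_0\), then
\(\g/\z\) belongs to the Witt, special, contact or Cheng--Kac family of
superconformal algebras.
\end{corollary}

The two cases are proved by different methods. With finite-dimensional
components, we bound the degrees of traces on the module. Their leading
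coefficients produce a Clifford algebra, and from it a contact
structure. Polynomial trace functions are familiar from Mathieu's
coherent families \cite{Mathieu2000}. With an infinite-dimensional
component, we apply the idea of the weighting functor \cite{Nilsson} at
a generic weight and find operators of finite support in the closure of
\(\g\). They play the role of the finitary ideals of Baranov--Strade
\cite{BS}, and they turn commutators into associative products. The
algebras in (ii) are given by the constructions of Herstein
\cite{Herstein}, Montgomery \cite{Montgomery} and
G\'omez-Ambrosi--Shestakov \cite{GS}. The Morita statement is a matrix
and super version, in our setting, of a theorem of Bell--Rogalski
\cite[Theorem~5.7]{BR} on simple graded domains. We do not classify the
modules in case (i), and we do not treat Cartan subalgebras of higher
dimension.

\section{Algebras from the Weyl algebra}\label{sec:weyl}

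From now on \(\g\) is quasi-simple. Put \(x=L_0\), \(U=U(\g)\) and
\(\KK=\C(x)\). Then
\[
 uf(x)=f(x-n)u,\qquad u\in U_n,\quad f\in\C[x].
\]
Every ideal of \(U\) is stable under \(\ad x\), and hence
\(\Z\)-graded. Homogeneous will mean homogeneous for both degree and
parity. Let \(*\) be the superinvolution of \(U\) with \(y^*=-y\) for
\(y\in\g\).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Every proper ideal of \(\g\) is central. Hence finite-dimensional
\(\g\)-modules are trivial, and \(\g\) is generated by the \(\g_n\)
with \(n\ne0\).
\item A nontrivial module finitely generated over \(\C[x]\) has a
nontrivial simple subquotient that is finite Cartan-free.
\end{enumerate}
\end{lemma}

\begin{proof}
A noncentral ideal \(\mathfrak i\) satisfies \(\mathfrak i+\z=\g\), so
it contains \([\g,\g]=\g\). The \(\g_n\), \(n\ne0\), generate a
noncentral ideal. This proves (i).

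For (ii) we follow \cite[Proposition~4.4]{CLZ}. The \(\C[x]\)-torsion
is a finite-dimensional submodule, so it is proper. In the quotient by
it, choose a nonzero submodule \(M\) of least rank. Every nonzero
submodule of \(M\) has finite codimension, and so contains \(\g M\ne0\).
Thus \(\g M\) is simple and free.
\end{proof}

The algebra \(\D\) acts faithfully on \(\C[D]\), with
\(t\cdot f(D)=f(D-1)\). If \(M\) is free of rank \(r_0|r_1\) over
\(\C[x]\), then in a homogeneous basis each \(u\in U_n\) acts as
\(P(D)t^n\) for a polynomial matrix \(P\). So finite Cartan-free
modules with a basis are the same as homomorphisms
\begin{equation}\label{eq:matrix}
 \g\longrightarrow M_{r_0|r_1}(\D),\qquad x\longmapsto D.
\end{equation}

\begin{definition}
A nonzero quotient \(R=U/I\) is an \emph{envelope} of \(\g\) if every
\(R_n\) is free of finite rank over \(\C[x]\) and \(R\) has no nonzero
nilpotent ideal. We then write
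\(B=\bigoplus_n\KK\otimes_{\C[x]}R_n\) for its localization, and
\(C=B_{0,\bar0}\) for the even part of \(B_0\).
\end{definition}

If \(M\) is a nontrivial simple finite Cartan-free module, then
\(U/\Ann M\) is an envelope by \eqref{eq:matrix}. The class of ideals
\(I\) defining envelopes is closed under \(*\) and under finite
intersections. The image of \(\g\) in an envelope is a quotient by a
central ideal, so it is again quasi-simple.

\begin{lemma}\label{lem:B}
For every envelope, \(B\) is semisimple as a graded module over itself,
and \(C=C_1\times\dots\times C_l\) with each \(C_i\) central simple
over \(\KK\). For some \(d\geq1\) there is an even unit \(v\in B_d\)
commuting with the identity elements \(e_i\) of the \(C_i\).
\end{lemma}

\begin{proof}
Let \(S\) be a simple graded \(B\)-module. Each nonzero \(S_n\) is a
simple \(B_0\)-module, and \(S\) is the unique simple graded quotient
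of \(B\otimes_{B_0}S_n\). As \(\dim_\KK B_0<\infty\), there are only
finitely many such \(S\) up to shift of degree.

Suppose that \(S\) has finitely many nonzero components. Its
annihilator \(I\) in \(R\) contains almost all \(R_n\) and meets
\(\C[x]\) trivially. Then \(R/(I+R(x-1))\) is a finite-dimensional
\(\g\)-module in which the class of \(1\) is nonzero and is fixed by
\(x\). This contradicts Lemma~\ref{lem:basic}. So two components of
\(S\) are isomorphic \(B_0\)-modules, and \(S\) is isomorphic to a
nontrivial shift of itself. Let \(d\) be a period common to all \(S\).

Every nonzero graded module has a simple graded subquotient, and is
therefore nonzero in one of the degrees \(0,\dots,d-1\). Hence the
graded module \(B\) has finite length. The common annihilator of its
composition factors is nilpotent, so it meets \(R\) trivially and is
zero. It follows that \(B\) is graded semisimple and that \(C\) is
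semisimple. Moreover \(B\) is isomorphic to its shift by \(d\), which
gives an even unit \(v\in B_d\). After replacing \(v\) by a power, it
commutes with the primitive central idempotents of \(C\).

Conjugation by \(v\) now extends \(x\mapsto x-d\) to the center of each
simple factor of \(C\). This center is a finite extension of \(\KK\).
Its branch locus in the affine line is finite and stable under a
translation, so it is empty. Thus the center is \(\KK\).
\end{proof}

We may replace \(v\) by a power, and \(d\) by the corresponding
multiple, whenever convenient.

\begin{definition}\label{def:GWA}
Let \(a\in\C[D]\) be nonzero, with no two distinct roots differing by
an integer. Let \(\D(a)\subseteq\D\) be the unital subalgebra generated
by \(D\), \(t\) and \(a(D)t^{-1}\). The \emph{generalized Weyl
superalgebras} form four series:
\begin{enumerate}
\item \(\D(a)\), with \(D\) even and \(t\) either even or odd;
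\item \(\D(a)\oplus\D(a)\theta\), with \(D,t\) even, \(\theta\) odd,
\(\theta^2=1\), \(\theta D=D\theta\) and \(\theta t=\pm t\theta\).
\end{enumerate}
\end{definition}

The algebra \(\D(a)\) is simple \cite{Bavula,Hodges}, so all these
superalgebras are simple. Two simple superalgebras \(A\) and \(W\) are
called Morita equivalent if they are linked by a Morita context
\((P,Q)\) with \(PQ=A\) and \(QP=W\).

\begin{proposition}\label{prop:Morita}
Suppose that the subalgebra \(A\) generated by \(\g\) in an envelope is
simple. Then \(A\) is Morita equivalent to a generalized Weyl
superalgebra.
\end{proposition}

\begin{proof}
Let \(e\in C\) be a primitive idempotent. By Lemma~\ref{lem:B} and
Tsen's theorem, \(\Delta=eBe\) is a graded division superalgebra with
\(\Delta_{0,\bar0}=\KK e\). Choose a nonzero homogeneous \(t\in\Delta\)
of least positive degree \(m\), and put \(D=xe/m\). If \(\Delta_0\) is
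even, then \(\Delta=\KK[t^{\pm1}]\). Otherwise take \(t\) even and
choose a nonzero odd \(\theta\in\Delta_0\). Then \(\theta^2=g(D)\), and
\(g(D-1)/g(D)\) is a square because \(t\theta t^{-1}\in\KK\theta\). The
finite set where \(g\) has odd order is thus stable under translation,
so \(g\) is a square. After rescaling, \(\theta^2=1\),
\(\theta t=\pm t\theta\) and
\(\Delta=\KK[t^{\pm1}]\oplus\KK[t^{\pm1}]\theta\).

Each \(A_n\) is a full \(\C[x]\)-lattice in \(B_n\). Hence
\[
 \Gamma:=A\cap\KK[t^{\pm1}]=\bigoplus_nf_n\C[D]t^n,
 \qquad f_n\in\C(D)^\times.
\]
For \(p-q\in\Z\), let \(\nu(p,q)\) be the order of \(f_{p-q}\) at
\(p\). Since \(\Gamma\) is a ring,
\(\nu(p,s)\leq\nu(p,q)+\nu(q,s)\). For all but finitely many \(q\) we
have \(\nu(q+1,q)=\nu(q,q+1)=0\). For such \(q\), the inequality shows
that \(\nu\) is unchanged when \(q\) is replaced by \(q+1\) in either
argument. So \(\nu\) vanishes on all but finitely many cosets of
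\(\Z\). On each remaining coset it takes finitely many values, and for
\(p,q\) outside a finite interval it equals
\begin{itemize}
\item \(0\), if \(p\) and \(q\) lie on the same side of the interval;
\item a constant \(\nu_+\), if \(p\) is on the right and \(q\) on the
left;
\item a constant \(\nu_-\), if \(p\) is on the left and \(q\) on the
right.
\end{itemize}
Here \(\nu_++\nu_-\geq0\). Multiplying \(t\) by a rational function, we
make \(\nu_+=0\) on every coset. Let \(a\) have one root of
multiplicity \(\nu_-\) in each of these cosets.

The function \(\nu'\) attached in the same way to \(\D(a)\) is zero for
\(p-q\geq0\), and otherwise counts the roots of \(a\) among
\(p,p+1,\dots,q-1\). Thus \(\nu-\nu'\) is bounded, and vanishes unless
\(p\) or \(q\) lies in a certain finite set. So there is a nonzero
\(f\in\C[D]\) with \(f\Gamma f\subseteq\D(a)\) and
\(f\D(a)f\subseteq\Gamma\).

Put \(W=\D(a)\) and \(\Gamma'=\Gamma\), or
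\(W=\D(a)+\D(a)\theta\) and \(\Gamma'=\Gamma+\Gamma\theta\) when
\(\theta\) is present. Choose a nonzero \(h\in\C[D]\) such that \(he\),
and \(h\theta\) if present, lie in \(A\). Then
\(h\Gamma'h\subseteq A\) and \(h^2eAeh^2\subseteq\Gamma'\). Hence
\(b=fh^2e\) satisfies \(bWb\subseteq A\) and \(bAb\subseteq W\). For
\(P=AbW\) and \(Q=WbA\), the products \(PQ\) and \(QP\) are nonzero
ideals of \(A\) and \(W\). Both superalgebras are simple, which
finishes the proof.
\end{proof}

\section{Traces and contact vector fields}\label{sec:contact}

In this section all components of \(\g/\z\) are finite dimensional, and
\(M\) is a nontrivial simple finite Cartan-free module of rank \(r\).

\subsection{Degrees of traces}

An element \(u\in U_0\) acts \(\C[x]\)-linearly on \(M\). Let
\(\tau(u)\in\C[x]\) be its ordinary trace (not its supertrace), and put
\(\tau(U_n)=0\) for \(n\ne0\). Then \(\tau\) vanishes on odd elements,
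and \eqref{eq:matrix} gives
\begin{equation}\label{eq:cyclic}
 \tau(u'u)(x)=\tau(uu')(x+n),\qquad u\in U_n,\quad u'\in U_{-n}.
\end{equation}

\begin{lemma}\label{lem:eigenvalues}
For \(a\in\g_{0,\bar0}\), the eigenvalues of \(a\) on
\(V=\KK\otimes_{\C[x]}M\) are polynomials in \(x\) of degree at most
one.
\end{lemma}

\begin{proof}
Write \(V=\bigoplus_YV_Y\) for the primary decomposition under the
commuting operators \(x\) and \(a\). Here \(Y\) runs over finitely many
irreducible plane curves. The derivation \(\ad a\) is locally finite on
\(\g\), hence on \(R=U/\Ann M\). If \(b\in R_n\) is a generalized
eigenvector with eigenvalue \(c\), then \(bV_Y\subseteq V_{Y+(n,c)}\).
Such elements span \(B_n\) over \(\KK\), and \(v^kV_Y\ne0\) for all
\(k\). So for each \(k\), some translate \(Y+(kd,c_k)\) is again one of
our finitely many curves. Therefore \(Y\) is stable under a translation
with nonzero first coordinate, and is a nonvertical line.
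\end{proof}

Give a product of \(k_0\) even and \(k_1\) odd homogeneous elements of
\(\g\) the \emph{weight} \(k_0+k_1/2\). For \(s\in\frac12\Z_{\geq0}\),
let \(U^s\) be the span of the products of weight at most \(s\).

\begin{lemma}\label{lem:degree}
If \(u\in U^s\), then \(\deg\tau(u)\leq s\).
\end{lemma}

\begin{proof}
We may assume that \(u\) is an even product of degree zero and weight
\(s\), and we use induction on the number of factors. Reordering the
factors changes \(u\) by shorter products of weight at most \(s\), so
we may reorder freely. Write \(u=yu'\) with \(y\in\g_n\), and put
\(f=\tau(u)\).

If some factor is odd, take it to be \(y\). Then \(u'\) is odd, and
\eqref{eq:cyclic} gives \(f(x)+f(x+n)=\tau([y,u'])\). The right side
has degree at most \(s\) by induction, and hence so has \(f\).

If all factors are even and one has nonzero degree, take it to be
\(y\). Then
\begin{equation}\label{eq:difference}
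 f(x)-f(x+n)=\tau([y,u']).
\end{equation}
The right side has degree at most \(s-1\), so \(\deg f\leq s\).

If all factors lie in \(\g_{0,\bar0}\), we may replace \(u\) by its
symmetrization. This is a linear combination of powers \(a^s\) with
\(a\in\g_{0,\bar0}\), and Lemma~\ref{lem:eigenvalues} applies.
\end{proof}

\subsection{Symbols}

\begin{proposition}\label{prop:lambda}
There is a linear form \(\lambda\) on \(\g\), vanishing on
\(\g_{\bar1}\), with the following properties.
\begin{enumerate}
\item \(\lambda(x)=1\), and
\(\lambda([y,y'])=(n'-n)\lambda(y)\lambda(y')\) for even \(y\in\g_n\)
and \(y'\in\g_{n'}\).
\item The symmetric form \(\omega(y,y')=\lambda([y,y'])\) on
\(\g_{\bar1}\) has finite rank \(N\), and \(2^N\leq4r^4\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(G=\bigoplus_sG^s\), where \(G^s=U^s/U^{s-1/2}\). The space
\(\g_{\bar0}\subseteq G^1\) is central in \(G\), while odd elements of
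\(\g\) satisfy \(yy'+y'y=[y,y']\). By Lemma~\ref{lem:degree}, taking
the coefficient of \(x^s\) in \(\tau(u)\), for \(u\in U^s\), defines a
linear form \(\phi\) on \(G\). We have \(\phi(1)=r\) and
\(\phi(xu)=\phi(u)\), and \(\phi(uu')=\phi(u'u)\) by
\eqref{eq:cyclic}. Hence
\[
 H=G/\{u:\phi(uG)=0\}
\]
is a nonzero algebra in which \(x=1\). It inherits the \(\Z\)-grading
by degree.

We claim that \(\dim H_n\leq r^2\). Take \(u_i\in U_n\cap U^{s_i}\) and
\(u'_j\in U_{-n}\cap U^{s'_j}\), for \(1\leq i,j\leq r^2+1\). The
operators \(u_i\) on \(M\) are linearly dependent over \(\C[x]\), so
\(\det\tau(u_iu'_j)=0\). The coefficient of
\(x^{\sum s_i+\sum s'_j}\) in this determinant is
\(\det\phi(u_iu_j')\). So the nondegenerate pairing of \(H_n\) with
\(H_{-n}\) has rank at most \(r^2\), as claimed.

For even \(y\in\g_n\), define a derivation \(\delta_y\) of \(G\) by
\[
 \delta_y(u)=(\ad y)(u)+ns\,yu,\qquad u\in G^s,
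\]
where \(\ad y:G^s\to G^s\) is induced by the adjoint action on \(U\).
The coefficient of \(x^s\) in \eqref{eq:difference} gives
\(\phi((\ad y)u)=-n(s+1)\phi(yu)\). Hence
\(\phi(\delta_yu)=-n\phi(yu)\), and \(\delta_y\) descends to \(H\). It
preserves the central subalgebra \(H'\) generated by \(\g_{\bar0}\),
since
\begin{equation}\label{eq:delta}
 \delta_y(y')=[y,y']+nyy',\qquad y'\in\g_{\bar0}.
\end{equation}

Let \(\mathfrak p\) be a minimal prime of \(H'\). It is graded and, in
characteristic zero, stable under all derivations. The components of
the domain \(H'/\mathfrak p\) have bounded dimension. They therefore
have dimension at most one, because two independent elements \(a,b\) of
the same degree would give \(k+1\) independent elements \(a^ib^{k-i}\).
So the graded ring of fractions of \(H'/\mathfrak p\) is
\(\C[t^{\pm m}]\) for some \(m\geq0\), where \(m=0\) means \(\C\).
Define \(\lambda\) by requiring that an even \(y\in\g_n\) map to
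\(\lambda(y)t^n\). Then \(\lambda(x)=1\).

The derivation \(\delta_y\) has degree \(n\), so it acts on
\(\C[t^{\pm m}]\) as \(c(y)t^{n+1}\partial_t\) for a scalar \(c(y)\).
By \eqref{eq:delta},
\[
 \lambda([y,y'])=n'c(y)\lambda(y')-n\lambda(y)\lambda(y').
\]
Skew-symmetry of the left side gives
\[
 n'\lambda(y')\bigl(c(y)-\lambda(y)\bigr)
 +n\lambda(y)\bigl(c(y')-\lambda(y')\bigr)=0.
\]
Suppose that \(n'\lambda(y')\ne0\). Taking \(y=y'\) gives
\(c(y')=\lambda(y')\), and then \(c(y)=\lambda(y)\) for every \(y\).
So (i) holds in all cases.

For (ii), invert in \(H\) the homogeneous elements of
\(H'\setminus\mathfrak p\). The result is nonzero, and its components
still have dimension at most \(r^2\). By minimality, \(\mathfrak p\)
generates a nil ideal in it. Factor out this ideal and, if \(m>0\),
also the central element \(t^m-1\). We obtain a nonzero
\(\Z/m\Z\)-graded algebra \(H''\) with \(\dim H''_0\leq r^2\), in which
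\[
 yy'+y'y=\omega(y,y'),\qquad y,y'\in\g_{\bar1}.
\]
The form \(\omega\) pairs only opposite classes modulo \(m\), and at
most two classes are their own opposites. Hence, if \(\omega\) has rank
greater than \(2k\), there are \(k\) mutually orthogonal hyperbolic
pairs \(y_i,y_i'\) of opposite classes. They generate a Clifford
algebra, which is simple and so embeds in \(H''\). The \(2^k\) products
of distinct elements \(y_iy_i'\) are then independent in \(H''_0\). So
\(2^k\leq r^2\). Taking \(k\) maximal subject to this inequality, we
get \(N\leq2k+2\) and \(2^N\leq4r^4\).
\end{proof}

\subsection{The contact realization}

\begin{theorem}\label{thm:contact}
With \(N\) as in Proposition~\ref{prop:lambda}, there is a homomorphism
\(\g\to K(N)\) sending \(x\) to \(D\).
\end{theorem}

\begin{proof}
Put \(\mathfrak m=\ker\lambda\), and consider the subalgebra
\[
 \mathfrak l=\{y\in\mathfrak m:[y,\mathfrak m]\subseteq\mathfrak m\}.
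\]
By Proposition~\ref{prop:lambda}(i), for even \(y,y'\) we have
\[
 \lambda([y,y'])=\lambda(y)\lambda([x,y'])-\lambda([x,y])\lambda(y').
\]
So \(\mathfrak l_{\bar0}=\mathfrak m_{\bar0}\), while
\(\mathfrak l_{\bar1}\) is the radical of \(\omega\). Thus
\(\mathfrak l\) has codimension \(1|N\).

By the realization theorem (\cite{Blattner}; see
\cite[Section~5.4]{Kac77} for superalgebras), \(\g\) acts transitively
by derivations on
\[
 \operatorname{Hom}_{U(\mathfrak l)}(U,\C)
 \simeq\C[[\eta]]\otimes\Lambda(\xi_1,\dots,\xi_N),
\]
with isotropy subalgebra \(\mathfrak l\). The \(\mathfrak l\)-stable
subspace \(\mathfrak m/\mathfrak l\) of \(\g/\mathfrak l\) extends to a
\(\g\)-invariant distribution of rank \(0|N\). Its Levi form at the
origin is, up to sign, the nondegenerate form induced by \(\omega\). So
it is a contact distribution, and \(x\) is transversal to it.

Let \(\alpha\) be the contact form with \(\alpha(x)=1\). The Lie
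derivative of \(\alpha\) along \(x\) is a multiple of \(\alpha\) and
vanishes on \(x\), so it is zero. In coordinates with
\(x=\partial_\eta\), we therefore have \(\alpha=d\eta+\beta\), where
\(\beta\) involves only the \(\xi_i\) and \(d\beta\) is symplectic. By
the Darboux theorem \cite{Kostant} and the Poincar\'e lemma, we can
choose the \(\xi_i\) so that \(\beta=\sum\xi_i\,d\xi_i+dg(\xi)\) with
\(g\) even and \(g(0)=0\). Replace \(\eta\) by \(\eta+g\). Then
\(\alpha=d\eta+\sum\xi_i\,d\xi_i\), and still \(x=\partial_\eta\).

An element of \(\g_n\) is an eigenvector of \(\ad\partial_\eta\) with
eigenvalue \(n\). Its coefficients therefore lie in
\(e^{n\eta}\Lambda(\xi_1,\dots,\xi_N)\). With \(t=e^\eta\), it is an
element of \(K(N)\).
\end{proof}

\section{Weighting and products}\label{sec:large}

In this section some component of \(\g/\z\) is infinite dimensional. We
fix an envelope \(R=U/I\) with \(I^*=I\), and identify \(\g\) with its
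image in \(R\). Put \(Y_n=\KK\g_n\subseteq B_n\).

\subsection{Weighting and density}

Let \(\Sigma\subseteq\C\) be a finite union of cosets of \(\Z\). Let
\(\mathcal B_n\) be the space of all functions \(p\mapsto b_p\) from
\(\Sigma\) to \(B_n\), with the topology of pointwise convergence for
the discrete topology on \(B_n\). Then
\(\mathcal B=\bigoplus_n\mathcal B_n\) is a superalgebra under
\[
 (bb')_p=b_{p+n'}b'_p,\qquad b'\in\mathcal B_{n'}.
\]
It contains \(B\) as the constant functions. The element \(\zeta\) with
\(\zeta_p=x-p\) is central, so \(\mathcal B\) is an algebra over
\(F=\C(\zeta)\). One may think of \(b_p\) as the action of \(b\) on the
space of weight \(\zeta+p\) in the weighting of a module. The shift
\((Tb)_p=b_{p+1}\) is an automorphism of \(\mathcal B\) that fixes
\(B\) and sends \(\zeta\) to \(\zeta-1\). For \(b\in B_n\), let
\(b\delta_p\) be the function with value \(b\) at \(p\) and zero
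elsewhere.

Let \(\hg_n\) be the closure of \(F\g_n\). Then
\(\hg=\bigoplus_n\hg_n\) is a \(T\)-stable Lie superalgebra over \(F\).
The values of \(\hg_n\) at any point form the space \(Y_n\). The
finitely supported functions in \(\hg\) form an ideal \(\f\).

\begin{lemma}\label{lem:finitary}
Each \(\f_n\) is dense in \(\hg_n\).
\end{lemma}

\begin{proof}
The continuous \(F\)-dual of \(\mathcal B_n\) is
\(\bigoplus_p\operatorname{Hom}_F(B_n\delta_p,F)\). It is a finitely
generated module over the skew Laurent ring \(F[T^{\pm1}]\). Let \(Q\)
be its quotient by the submodule annihilating \(\g_n\), so that
\(\hg_n=\operatorname{Hom}_F(Q,F)\). The ring \(F[T^{\pm1}]\) is a left
and right principal ideal domain. Hence \(Q=Q'\oplus Q''\), where
\(\dim_FQ'<\infty\) and \(Q''\) is free, say on \(q_1,\dots,q_k\).

Consider the coordinate functionals of the \(F\)-basis \(T^jq_i\) of
\(Q''\), extended by zero on \(Q'\). Each is finitely supported as a
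function on \(\Sigma\). Indeed, the dual of \(B_n\delta_p\) involves
only finitely many \(T^jq_i\), and moving \(p\) by an integer
translates the exponents \(j\). These functionals span a dense subspace
of \(\operatorname{Hom}_F(Q'',F)\). So the closure \(\overline\f_n\)
has finite codimension over \(F\) in \(\hg_n\).

The image of \(\g_n\) in \(\hg_n/\overline\f_n\) is fixed by \(T\). The
fixed field of \(T\) in \(F\) is \(\C\), so \(T\)-fixed vectors that
are independent over \(\C\) are independent over \(F\). Thus
\(\g_n\cap\overline\f_n\) has finite codimension in \(\g_n\) for every
\(n\). By the hypothesis of this section, the ideal
\(\g\cap\bigoplus_n\overline\f_n\) is not central. It equals \(\g\) by
Lemma~\ref{lem:basic}.
\end{proof}

Consequently, each homogeneous \(y\in\g\) has \emph{truncations}: there
is a number \(w(y)\) such that, for every \(p\in\Sigma\), some
\(y^p\in\f\) of the same degree and parity has value \(y\) at \(p\) and
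vanishes at distance greater than \(w(y)\) from \(p\). To see this,
choose \(y^p\) for one point in each coset and apply powers of \(T\).

\begin{lemma}\label{lem:Y}
We have \(Y_n=B_n\) for \(|n|\gg0\).
\end{lemma}

\begin{proof}
We treat \(n\gg0\); the other direction is symmetric. If \(y\in\g\) is
homogeneous and \(u\in R\) is homogeneous with \(|\deg u|>w(y)\), then
\begin{equation}\label{eq:cut}
 uy=[u,y^p]_p.
\end{equation}

First we show that \(\g_n\ne0\) for arbitrarily large \(n\). Suppose
that \(\g_n=0\) for \(n>n_0\geq1\). Choose finitely many homogeneous
elements of \(\g\) spanning \(Y_1,\dots,Y_{n_0}\) over \(\KK\), and let
\(w\) bound their numbers \(w(y)\). Since \(B\) contains the powers of
\(v\), there is a nonzero product \(y_1\cdots y_k\) of homogeneous
elements of \(\g\) with total degree greater than \(w+n_0\). Take \(k\)
minimal. Then permuting the factors changes only the sign. Every factor
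has positive degree, since otherwise we could move it to the end and
delete it. We may therefore take \(y_k\) among the chosen elements, and
\(u=y_1\cdots y_{k-1}\) has degree greater than \(w\). By
\eqref{eq:cut} and the Leibniz rule, \(uy_k\) is a sum of products of
\(k-1\) elements of the spaces \(Y_n\), with the same total degree.
These vanish by minimality, a contradiction.

Next, \eqref{eq:cut} with \(u\in\g_n\) shows that
\(Y_ny\subseteq Y_{n+m}\) for \(y\in\g_m\) and \(n\gg0\). Adding a
commutator gives \(yY_n\subseteq Y_{n+m}\). Hence, for each fixed
\(b\in B_m\),
\[
 bY_n+Y_nb\subseteq Y_{n+m}\qquad(n\gg0).
\]
Applied to \(v^{\pm1}\), this gives \(Y_{n+d}=vY_n=Y_nv\) for
\(n\gg0\). So the spaces
\[
 Y_n^+=v^{-k}Y_{n+kd}=Y_{n+kd}v^{-k}\qquad(k\gg0)
\]
are well defined for all \(n\). They form a two-sided ideal \(Y^+\) of
\(B\), and \(Y^+_n=Y_n\) for \(n\gg0\). By the previous paragraph,
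\(\g\cap Y^+\) is not central, so it is \(\g\). Thus \(Y^+\) contains
the unit \(x\), and \(Y^+=B\).
\end{proof}

\begin{lemma}\label{lem:blocks}
We have \(c\,\delta_p\in\hg_0\) for all \(c\in C\) and \(p\in\Sigma\).
\end{lemma}

\begin{proof}
Put \(w=w(x)\). As above, there are \(w'\geq w\) and even elements
\(\tilde x^p\in\f_0\) that have value \(x\) on the disc
\(|q-p|\leq w\) and vanish for \(|q-p|>w'\). Let \(y\in\g_n\) with
\(|n|>2w'\). Comparing supports, we find that
\[
 b:=[x^{p+n},[y,x^p]]=x^{p+n}\,y\,x^p,
\]
where \(x^p\) and \(x^{p+n}\) are truncations of \(x\). This element of
\(\hg_n\) is supported in the disc, and \(b_p=xyx\). On functions of
degree \(n\) supported in the disc, the operator \([\,\cdot\,,\tilde x^p]\)
multiplies the value at \(q\) by the scalar \(\zeta+q\). These scalars
are distinct, so \(b_p\delta_p\in\hg\), and hence \(y\delta_p\in\hg\).
By Lemma~\ref{lem:Y}, \(B_n\delta_p\subseteq\hg\) for all \(p\) once
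\(|n|\) is large. For \(k\gg0\) it follows that \(\hg_0\) contains
\[
 [v^{-k}\delta_{p+kd},\,v^kc\,\delta_p]
 =c\,\delta_p-v^kcv^{-k}\delta_{p+kd}.
\]
Now let \(k\to\infty\).
\end{proof}

\subsection{The adjoint action in degree zero}

Enlarge \(d\) so that \(Y_d=B_d\). Write
\(B_{d,\bar0}=\bigoplus_iV_i\) with \(V_i=C_iv\). Let \(E\) be the
unital \(\C\)-algebra of operators on \(B_{d,\bar0}\) generated by
\(\ad\g_{0,\bar0}\). Its elements are \(\KK\)-linear, and they preserve
each \(V_i\), the lattice \(R_{d,\bar0}\) and the space
\(\g_{d,\bar0}\). Let \(Z\) be the center of \(E\).

\begin{lemma}\label{lem:center}
Each \(z\in Z\) acts on \(V_i\) as left multiplication by a polynomial
\(z_i(x)\). If \(c\in\C\) and \(z_i(x)=z_j(x+c)\) for all \(z\in Z\),
then \(i=j\) and \(c=0\).
\end{lemma}

\begin{proof}
Take \(\Sigma=\Z\cup(c+\Z)\). An even \(a\in\hg_0\) acts on the
finite-dimensional \(F\)-space \(V_i\delta_p\) by
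\[
 [a,b\delta_p]=(a_{p+d}b-ba_p)\delta_p.
\]
By Lemma~\ref{lem:blocks}, these operators include all left and all
right multiplications by \(C_i\). Also \(e_i\delta_p\) acts as \(-1\)
on \(V_i\delta_p\), and as \(0\) or \(1\) on every other
\(V_j\delta_q\). Since \(F\g_0\) is dense in \(\hg_0\), the
\(V_i\delta_p\) are absolutely simple and pairwise nonisomorphic
\(F\otimes E\)-modules.

Let \(E_i=E/P_i\) be the image of \(E\) in \(\End_\KK V_i\). It is
infinite dimensional, because \(F\otimes E_i\) has infinitely many
simple modules. Moreover \(\KK E_i=\End_\KK V_i\). So \(E_i\) is a
prime PI algebra, and its center \(Z_i\) consists of scalars. These
preserve a lattice, so \(Z_i\subseteq\C[x]\). This proves the first
assertion.

By the theorems of Posner and Rowen \cite[Section~13.6]{MR}, every
nonzero ideal of \(E_i\) meets \(Z_i\) nontrivially, and
\(\operatorname{Frac}(Z_i)\otimes_{Z_i}E_i\) is a finite-dimensional
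central simple algebra. In particular \(Z_i\ne\C\). Thus \(\C[x]\), and
with it \(E_i\), is a finite \(Z_i\)-module, and all proper quotients
of \(E_i\) are finite dimensional. So no \(P_j\) strictly contains
another.

It follows that the intersection of those \(P_j\) that differ from
\(P_i\) (or \(E\), if there are none) embeds in \(E_i\) as a nonzero
ideal. Let \(Z'\) be the set of its elements that map into \(Z_i\).
Then \(Z'\subseteq Z\), and \(Z'\) maps onto a nonzero ideal of
\(Z_i\).

Suppose that \(z_i(x)=z_j(x+c)\) for all \(z\in Z\). Taking
\(z\in Z'\), we see that \(P_j=P_i\). The central characters
\(Z_i\to F\) of \(V_i\delta_0\) and \(V_j\delta_c\) are injective and
agree on a nonzero ideal, so they are equal. Both spaces are then
simple modules over the central simple algebra \(F\otimes_{Z_i}E_i\).
They are therefore isomorphic, and \((j,c)=(i,0)\).
\end{proof}

For \(m\in\Z\), define an algebra homomorphism
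\[
 \psi_m:Z\otimes Z\longrightarrow\mathcal P:=\prod_{i,j}\C[x],\qquad
 z\otimes z'\longmapsto\bigl(z_i(x)z'_j(x-m)\bigr)_{i,j}.
\]

\begin{lemma}\label{lem:curves}
For all but finitely many \(m\), there is a nonzero \(h\in\C[x]\) with
\(h\mathcal P\subseteq\psi_m(\ker\psi_d)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:center}, a generic element \(z^0\) of a suitable
finite-dimensional subspace of \(Z\) has all \(z^0_i\) nonconstant. So
\(\mathcal P\) is a finite module over the image of \(\psi_m\), and the
closed sets
\[
 \Xi_{ik}=\{(p,q)\in\C^2:z_i(p)=z_k(q)\text{ for all }z\in Z\}
\]
have dimension at most one. By the same lemma, the only line of slope
one in any \(\Xi_{ik}\) is the diagonal of \(\Xi_{ii}\).

Two points \((i,j,p)\) and \((k,k',q)\) of
\(\operatorname{Spec}\mathcal P\) give the same character of
\(Z\otimes Z\) exactly when
\[
 (p,q)\in\Xi_{ik}\cap\bigl(\Xi_{jk'}+(m,m)\bigr).
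\]
An irreducible curve that is not a line of slope one has pairwise
distinct translates by the vectors \((m,m)\). Hence, for almost all
\(m\), these intersections contain no curve except the diagonal with
\((i,j)=(k,k')\). The finite morphism
\(\operatorname{Spec}\mathcal P\to\operatorname{Spec}(\operatorname{im}\psi_m)\)
is then injective outside a finite set, and so is birational. Its
conductor gives a nonzero \(h_1\) with
\(h_1\mathcal P\subseteq\operatorname{im}\psi_m\).

Choose a nonzero polynomial \(\Phi\) in two variables with
\(\Phi(z^0_i(x),z^0_j(x-d))=0\) for all \(i,j\). Then
\(\kappa=\Phi(z^0\otimes1,1\otimes z^0)\) lies in \(\ker\psi_d\). Each
\(\Phi(z_i^0(\alpha),z_j^0(\beta))\) is a nonzero polynomial in
\(\alpha,\beta\), so it vanishes on only finitely many lines
\(\alpha-\beta=m\). Thus all components of \(\psi_m(\kappa)\) are
nonzero for almost all \(m\). Take \(h\) to be \(h_1\) times their
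product.
\end{proof}

\subsection{Products}

Let \(X\subseteq R\) be the span of the products \(yy'\) with
\(y,y'\in\g\). Since \(yy'-(yy')^*=[y,y']\), we have
\begin{equation}\label{eq:X}
 X^*=X,\qquad[\g,X]\subseteq X,\qquad b-b^*\in\g\quad(b\in X).
\end{equation}
Our aim is to show that \(X\) contains \(R_n\) for every \(n\ne0\). Put
\[
 J_n=\{b\in R_n:\C[x]b\subseteq X\}.
\]
This \(\C[x]\)-module is stable under \(*\), because
\((f(x)b)^*=f(n-x)b^*\) for \(b\in R_n\).

\begin{lemma}\label{lem:generic}
We have \(\KK J_n=B_n\) for \(|n|\gg0\).
\end{lemma}

\begin{proof}
Take \(b,b'\in\g_{d,\bar0}\), \(y\in\g_k\) and \(z,z'\in Z\). Then
\(X\) contains
\begin{align*}
 z(b)\,[y,z'(b')]
 ={}&\sum_{i,j}z_i(x)z_j'(x-d-k)\,e_ib\,y\,e_jb'\\
 &-\sum_{i,j}z_i(x)z'_j(x-d)\,e_ib\,e_jb'y.
\end{align*}
By linearity, \(z\otimes z'\) may be replaced by any element of
\(\ker\psi_d\), and the second sum then vanishes. For \(|k|\gg0\),
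Lemma~\ref{lem:curves} with \(m=d+k\) gives \(h\,byb'\in J_{k+2d}\).
By Lemma~\ref{lem:Y}, the products \(byb'\) span
\(B_{d,\bar0}B_kB_{d,\bar0}=B_{k+2d}\) over \(\KK\).
\end{proof}

To remove the denominators we localize. Let \(\mathcal O_p\) be the
local ring of \(\C[x]\) at \(p\). For \(p-q\in\Z\), put
\[
 R(p,q)=\mathcal O_pR_{p-q},\qquad J(p,q)=\mathcal O_pJ_{p-q}.
\]
Then \(R(p,q)R(q,s)\subseteq R(p,s)\), and \(*\) exchanges the spaces
indexed by \((p,q)\) with those indexed by \((-q,-p)\).

\begin{lemma}\label{lem:products}
Let \(p,q,s\) be congruent modulo \(\Z\), with \(p\ne s\) and
\(q\notin\{-p,-s\}\).
\begin{enumerate}
\item \(J(p,q)J(q,s)\subseteq J(p,s)\).
\item Let \(y\in\g_k\) with \(k\ne0\). If also \(p+k\ne s\) and
\(q\notin\{-p-k,\,k-s\}\), then
\(J(p,q)J(q,s)\,y\subseteq J(p,s-k)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(m=p-q\) and \(n=q-s\). Take homogeneous \(b\in J_m\) and
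\(c\in J_n\), and \(f,g\in\C[x]\). By \eqref{eq:X}, the element
\(c_g=gc-(gc)^*\) lies in \(\g\). So \(X\) contains \([fb,c_g]\) and
\([fb,[c_g,y]]\).

Expand these and move all polynomials to the left. Up to sign, the
coefficient of each product is the restriction of
\(\Phi(\alpha,\beta)=f(\alpha)g(\beta)\) to a line parametrized by
\(x\). For example,
\[
 fb\cdot gc=\Phi(x,x-m)\,bc,\qquad
 fb\cdot(gc)^*=\Phi(x,m+n-x)\,bc^*.
\]
The lines are as follows.
\[
\begin{array}{c|cc|cccc}
 \text{product}&bc&cb&bcy&byc&cyb&ycb\\
 \alpha-\beta&m&-n&m&m+k&-n-k&-n\\ \hline
 \text{product}&bc^*&c^*b&bc^*y&byc^*&c^*yb&yc^*b\\
 \alpha+\beta&m+n&0&m+n&m+n+k&-k&0
\end{array}
\]
By linearity, \(\Phi\) may be any polynomial in two variables.

The hypotheses say that, in each of the two expansions, the point
\((p,q)\) lies only on the line of \(bc\), respectively \(bcy\). Let
\(\Phi\) be the product of the equations of the other lines and an
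arbitrary polynomial in \(\alpha\). We obtain \(h\in\C[x]\) with
\(h(p)\ne0\) and \(h\,bc\in J_{m+n}\), respectively
\(h\,bcy\in J_{m+n+k}\).
\end{proof}

\begin{proposition}\label{prop:full}
We have \(R_n\subseteq X\) for all \(n\ne0\).
\end{proposition}

\begin{proof}
Enlarge \(d\) so that \(\KK J_{\pm d}=B_{\pm d}\). Then
\(v\in J(q+d,q)\) and \(v^{-1}\in J(q,q+d)\) for all but finitely many
\(q\in\C\). We first show that, for fixed \(s\),
\begin{equation}\label{eq:far}
 J(q,s)=R(q,s)\quad\text{for all but finitely many }q\in s+\Z.
\end{equation}

Fix a class modulo \(d\) in \(s+\Z\). Choose \(q_0\) in it with large
positive real part, and put \(q_j=q_0+jd\). By
Lemma~\ref{lem:products}(i), \(v^j\in J(q_j,q_0)\) for \(j\geq1\).
Also \(v^{-j}\in R(q_0,q_j)\), so \(R(q_j,s)=v^jR(q_0,s)\).

Let \(u\) be a product of homogeneous elements of \(\g\) of nonzero
degree. We claim that \(v^ju\in J(q_j,q_0-\deg u)\) for \(j\gg0\). This
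holds for the empty product. If it holds for \(u\), then it holds for
\(uy\) by Lemma~\ref{lem:products}(ii) applied to
\(v\cdot v^ju\cdot y\), since the excluded equalities fail for large
\(j\). By Lemma~\ref{lem:basic}(i), finitely many such products span
\(R(q_0,s)\) over \(\mathcal O_{q_0}\). Hence \(R(q_j,s)=J(q_j,s)\) for
\(j\gg0\). The same argument with \(v^{-1}\) treats large negative real
parts, and \eqref{eq:far} follows.

Now fix \(p\ne s\) with \(p-s\in\Z\). By \eqref{eq:far}, its image
under \(*\), and Lemma~\ref{lem:products}(i), there is a finite set
\(S\subseteq s+\Z\) such that
\[
 R(p,q)R(q,s)\subseteq J(p,s),\qquad q\in(s+\Z)\setminus S.
\]
For \(p'\in s+\Z\), put \(L(p')=\sum_{q\notin S}R(p',q)R(q,s)\), and
consider the left \(R\)-module
\[
 \bigoplus_{p'\in s+\Z}R(p',s)\big/\bigl(L(p')+R(p',s)(x-s)\bigr).
\]
Each summand is finite dimensional, and those with \(p'\notin S\)
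vanish. So \(\g\) acts trivially on this module, by
Lemma~\ref{lem:basic}. As \(p\ne s\), the space \(R_{p-s}\) then
annihilates the class of \(1\in R(s,s)\). This means that
\[
 R(p,s)=L(p)+(x-p)R(p,s).
\]
Nakayama's lemma gives \(R(p,s)=L(p)\subseteq J(p,s)\). Thus, for
\(n\ne0\), all localizations of \(R_n/J_n\) vanish.
\end{proof}

\begin{theorem}\label{thm:associative}
Let \(\widetilde A\) be the associative subalgebra of \(R\) generated
by \(\g\). Then \(\g=[\widetilde A^-,\widetilde A^-]\), and every
nonzero \(*\)-stable ideal of \(R\) contains \(\widetilde A\).
\end{theorem}

\begin{proof}
The unital algebra \(R\) is generated by the \(\g_k\) with \(k\ne0\).
The identity \([uu',b]=[u,u'b]\pm[u',bu]\) therefore gives
\([R,R]=\sum_{k\ne0}[\g_k,R]\). The degree-zero part of this sum lies
in \([\g,X]\), and its other parts lie in \(X\), both by
Proposition~\ref{prop:full}. So \([R,R]\subseteq X\). By \eqref{eq:X},
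skew elements of \(X\) lie in \(\g\). Hence
\([\widetilde A^-,\widetilde A^-]\subseteq\g\), and the reverse
inclusion holds because \(\g\) is perfect.

Let \(\mathcal I\) be a nonzero \(*\)-stable ideal of \(R\).
Multiplying by a suitable \(f(x)v^k\in R\), we find that
\(\mathcal I_n\ne0\) for some \(n\ne0\). If \(b\in\mathcal I_n\) is
symmetric, then \((2x-n)b\) is skew. So \(\mathcal I_n\) contains a
nonzero skew element, which lies in \(\g_n\). The ideal
\(\g\cap\mathcal I\) is thus not central, and
\(\g\subseteq\mathcal I\).
\end{proof}

\section{Proof of the main theorem}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra \(K(N)\) lies in
\(\D\otimes\End\Lambda(\xi_1,\dots,\xi_N)\). So a homomorphism of
either kind has the form \eqref{eq:matrix}, and defines a nonzero
finite Cartan-free module.

Conversely, by Lemma~\ref{lem:basic} we may assume that \(\g\) has a
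nontrivial simple finite Cartan-free module \(M\). Passing to it does
not increase the rank. If all components of \(\g/\z\) are finite
dimensional, then Theorem~\ref{thm:contact} gives (i) with
\(2^N\leq4r^4\). The kernel is proper, hence central.

Otherwise, let \(I=\Ann M\) and apply Theorem~\ref{thm:associative} to
\(R=U/(I\cap I^*)\). Let \(A\subseteq M_{r_0|r_1}(\D)\) be the
associative algebra generated by \(\g\) acting on \(M\), and let
\(\mathcal I\) be the kernel of \(\widetilde A\to A\). Then
\(\mathcal I\cap\mathcal I^*=0\). Ideals of \(\widetilde A\) are ideals
of \(R=\C+\widetilde A\), so \(\widetilde A\) has no proper nonzero
\(*\)-stable ideal.

If \(\mathcal I=0\), then \(A=\widetilde A\) has a superinvolution, and
the image of \(\g\) is \([A^-,A^-]\). The algebra \(A\) is prime
because \(M\) is faithful and simple. So a nonzero ideal meets its
image under \(*\) nontrivially, and must be \(A\).

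If \(\mathcal I\ne0\), then
\(\widetilde A=\mathcal I\oplus\mathcal I^*\simeq A\times A^{\mathrm{op}}\),
with \(*\) exchanging the factors. Hence \(A\) is simple. Projection
identifies the Lie superalgebra \(\widetilde A^-\) with \(A\), so the
image of \(\g\) is \([A,A]\).

In both cases Proposition~\ref{prop:Morita}, applied to \(U/I\),
completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:superconformal}]
The bound holds because the components of \(K(N)\) have dimension
\(2^N\). Under the additional hypothesis, \(\g/\z\) is a simple Lie
superalgebra containing the Witt algebra. The degree element acts
diagonally, with uniformly bounded multiplicities and with eigenvalues
in finitely many cosets of \(\Z\). By the theorem of Chen--Liu--Yang
\cite{CLY}, every such algebra belongs to one of the four families.
Their theorem is used only for this last assertion.
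\end{proof}

\subsection{Simple modules}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Keep the notation of the proof of Theorem~\ref{thm:main}, which already
establishes the assertion about \(A\). Let \(M'\) be another nontrivial
simple finite Cartan-free module, with annihilator \(I'\). Apply
Theorem~\ref{thm:associative} to the envelope
\[
 U/(I\cap I^*\cap I'\cap I'^*).
\]
The image of \(I\cap I^*\) is a \(*\)-stable ideal that does not
contain \(x\), so it is zero. Hence \(I\cap I^*\subseteq I'\), and
\(M'\) is a simple module over \(\widetilde A\). This algebra is \(A\)
or \(A\times A^{\mathrm{op}}\). In the second case one of the two
factors annihilates \(M'\), and \(y\in\g\) corresponds to \((y,-y)\).

Conversely, \(\g\) generates both \(A\) and \(A^{\mathrm{op}}\), so
their nontrivial simple modules are simple over \(\g\). If such a
module is finitely generated over \(\C[L_0]\), its torsion is a
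finite-dimensional submodule, hence zero. So it is finite Cartan-free.
\end{proof}

\subsection{Examples}

The super-Virasoro algebras of \cite{CLZ} fall under
Theorem~\ref{thm:main}(i) with \(N=1\). The Ramond algebra is \(K(1)\).
The Neveu--Schwarz algebra embeds in it by
\(L_m\mapsto\frac12L_{2m}\) and
\(G_p\mapsto\frac1{\sqrt2}G_{2p}\), and is graded over \(\Z\) by
\(2L_0\).

If \(\g\) is a Lie algebra, then \(N=0\) in
Proposition~\ref{prop:lambda}. In case (i), the simple algebra
\(\g/\z\) then has components of dimension at most one. By Mathieu
\cite{Mathieu1986}, it is \(\operatorname{Der}\C[t^{\pm1}]\) or
\(\operatorname{Der}\C[t]\).

Let \(\g\) be a perfect central extension of the Lie superalgebra
\(M_{r_0|r_1}(\D)\), such as \(W_{1+\infty}\) or one of its super
analogues. It is quasi-simple by \cite{Herstein,Montgomery}. The module
\(\C[D]^{r_0|r_1}\) gives \(A=M_{r_0|r_1}(\D)\). Let \(\dagger\) be the
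antiautomorphism of \(A\) that combines the supertranspose with
\(D\mapsto-D\), \(t\mapsto t\). By Theorem~\ref{thm:modules}, the
nontrivial simple finite Cartan-free modules are, up to parity change,
\[
 P\otimes\C^{r_0|r_1}\quad\text{and its twist by }y\mapsto-y^\dagger,
\]
where \(P\) is a simple \(\D\)-module finite free over \(\C[D]\). In
particular, the kernel of the central extension acts by zero on all of
them.

Finally, for \(\mu\in\C\setminus\Z\), put
\[
 a=\Bigl(D+\frac{1+\mu}2\Bigr)\Bigl(D+\frac{1-\mu}2\Bigr).
\]
Then \(\D(a)\) is a simple quotient of \(U(\mathfrak{sl}_2)\), and
\(\g=[\D(a),\D(a)]\) is Feigin's Lie algebra \(\mathfrak{sl}(\mu)\)
\cite{Feigin}. It contains \(D\), since \([t,a(D)t^{-1}]=-2D\). The
module \(\C[D]\) gives \(A=\D(a)\). Theorem~\ref{thm:modules} shows
that every nontrivial simple finite Cartan-free
\(\mathfrak{sl}(\mu)\)-module remains simple over \(\mathfrak{sl}_2\),
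and has the central character defining \(\D(a)\).

\begin{thebibliography}{99}

\bibitem{BS} A. A. Baranov and H. Strade, \emph{Finitary Lie algebras},
J. Algebra \textbf{254} (2002), 173--211.

\bibitem{Bavula} V. V. Bavula, \emph{Generalized Weyl algebras and
their representations}, St. Petersburg Math. J. \textbf{4} (1993),
71--92.

\bibitem{BR} J. Bell and D. Rogalski, \emph{\(\Z\)-graded simple
rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4461--4496.

\bibitem{Blattner} R. J. Blattner, \emph{Induced and produced
representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144}
(1969), 457--474.

\bibitem{BKL} C. Boyallian, V. G. Kac and J. I. Liberati, \emph{On the
classification of subalgebras of \(\mathrm{Cend}_N\) and \(gc_N\)},
J. Algebra \textbf{260} (2003), 32--63.

\bibitem{CTZ} Y. Cai, H. Tan and K. Zhao, \emph{Module structure on
\(U(\mathfrak h)\) for Kac--Moody algebras}, arXiv:1606.01891.

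\bibitem{CZ} Y. Cai and K. Zhao, \emph{Module structure on \(U(H)\) for
basic Lie superalgebras}, Toyama Math. J. \textbf{37} (2015), 55--72.

\bibitem{CLY} H. Chen, M. Liu and Y. Yang, \emph{Finite conformal
models and the Kac--van de Leur conjecture}, arXiv:2611.29212.

\bibitem{CLZ} Y. Chen, Y. Luo and Y. Zhao, \emph{Simple Cartan-free
modules of finite rank over the super-Virasoro algebras},
arXiv:2610.04835.

\bibitem{DK} A. De Sole and V. G. Kac, \emph{Subalgebras of \(gc_N\)
and Jacobi polynomials}, Canad. Math. Bull. \textbf{45} (2002),
567--605.

\bibitem{Feigin} B. L. Feigin, \emph{The Lie algebras
\(\mathfrak{gl}(\lambda)\) and cohomologies of Lie algebras of
differential operators}, Russian Math. Surveys \textbf{43} (1988),
169--170.

\bibitem{GS} C. G\'omez-Ambrosi and I. P. Shestakov, \emph{On the Lie
structure of the skew elements of a simple superalgebra with
superinvolution}, J. Algebra \textbf{208} (1998), 43--71.

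\bibitem{GLLZ} X. Guo, G. Liu, R. L\"u and K. Zhao, \emph{Simple Witt
modules that are finitely generated over the Cartan subalgebra}, Mosc.
Math. J. \textbf{20} (2020), 43--65.

\bibitem{Herstein} I. N. Herstein, \emph{Topics in Ring Theory},
University of Chicago Press, 1969.

\bibitem{Hodges} T. J. Hodges, \emph{Noncommutative deformations of
type-\(A\) Kleinian singularities}, J. Algebra \textbf{161} (1993),
271--290.

\bibitem{Kac77} V. G. Kac, \emph{Lie superalgebras}, Adv. Math.
\textbf{26} (1977), 8--96.

\bibitem{KacLocality} V. G. Kac, \emph{The idea of locality},
arXiv:q-alg/9709008.

\bibitem{Kolesnikov} P. S. Kolesnikov, \emph{Associative conformal
algebras with finite faithful representation}, Adv. Math. \textbf{202}
(2006), 602--637.

\bibitem{Kostant} B. Kostant, \emph{Graded manifolds, graded Lie
theory, and prequantization}, Lecture Notes in Math. \textbf{570},
Springer, 1977, 177--306.

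\bibitem{Mathieu1986} O. Mathieu, \emph{Classification des alg\`ebres
de Lie gradu\'ees simples de croissance \(\leq1\)}, Invent. Math.
\textbf{86} (1986), 371--426.

\bibitem{Mathieu2000} O. Mathieu, \emph{Classification of irreducible
weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian Rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc.,
2001.

\bibitem{Mendonca} E. M. Mendon\c ca, \emph{\(U(\mathfrak h)\)-finite
modules and weight modules I}, arXiv:2411.18390.

\bibitem{Montgomery} S. Montgomery, \emph{Constructing simple Lie
superalgebras from associative graded algebras}, J. Algebra
\textbf{195} (1997), 558--579.

\bibitem{Nilsson} J. Nilsson, \emph{\(U(\mathfrak h)\)-free modules and
coherent families}, J. Pure Appl. Algebra \textbf{220} (2016),
1475--1488.

\bibitem{YYX} H. Yang, Y. Yao and L. Xia, \emph{A family of non-weight
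modules over the super-Virasoro algebras}, J. Algebra \textbf{547}
(2020), 538--555.

\end{thebibliography}

\end{document}
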